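\documentclass{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newcommand{\real}{\mathbb{R}}
\newcommand{\integer}{\mathbb{Z}}
\newcommand{\tor}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\NC}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dive}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[RIGIDITY OF CENTRAL SPLITTINGS]{RIGIDITY OF CENTRAL SPLITTINGS OF MANIFOLDS WITH NO CONJUGATE POINTS}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
According to the center theorem, the center of the fundamental group of a closed manifold with no focal points acts by translations on a Euclidean factor of the universal cover. It is shown that, on any closed manifold, the metrics with this property form an open and closed subset of the space of metrics with no conjugate points. In particular, a product with a flat torus remains locally a product under every deformation that creates no conjugate points. The center theorem is also proved for every metric with no conjugate points whose Busemann functions are convex up to a multiplicative constant. For all of these targets, the existence theorem of Eells--Sampson for totally geodesic maps holds in homotopy classes with central image.
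\end{abstract}

\maketitle

\section{Introduction}

Wolf \cite{Wolf} and Lawson--Yau \cite{LawsonYau} proved that the center of the fundamental group of a closed manifold with nonpositive curvature acts by translations on a Euclidean factor of the universal cover. O'Sullivan \cite{OSullivan74,OSullivan76} extended this \textbf{center theorem} to manifolds with no focal points. Whether it holds under the sole assumption of no conjugate points is a generalization of the Hopf conjecture, which is the case of a torus and was settled by Burago--Ivanov \cite{BuragoIvanov}. The question also bears on the work of Dibble \cite{Dibble18}. For maps from a closed manifold with nonnegative Ricci curvature into a manifold with no conjugate points, he found a lower bound for energy in each homotopy class that is attained exactly by the totally geodesic maps. He left open when such maps exist, and the center theorem is a source of them.

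Let $N$ be a closed, connected, smooth manifold with universal cover $\hat{N}$ and deck group $\Gamma$. Denote by $\NC$ the space of smooth metrics on $N$ with no conjugate points, with the $C^\infty$ topology. If $g \in \NC$ and $\gamma \neq 1$ lies in the center $Z(\Gamma)$, then exactly one axis of $\gamma$ passes through each point of $\hat{N}$. The unit tangent vectors of these axes form a smooth vector field $V_\gamma$, which descends to $N$. The metric $g$ \textbf{splits along $\gamma$} if $V_\gamma$ is parallel, and it \textbf{satisfies the center theorem} if it splits along every such $\gamma$.

\begin{theorem}\label{deformation theorem}
    Let $N$ be a closed manifold of any dimension and $\gamma \neq 1$ a central element of its fundamental group. Then the metrics that split along $\gamma$ form an open and closed subset of $\NC$.
\end{theorem}

\noindent Thus, if $M$ is any closed manifold with no conjugate points and $\tor^k$ is flat, every metric with no conjugate points near the product $M \times \tor^k$ is locally a product with $\real^k$. So is every metric that can be joined to the product within $\NC$. Nothing is assumed about the curvature, the dynamics, or the fundamental group of $M$.

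The second result is global. A metric $g \in \NC$ has \textbf{almost convex Busemann functions} if there exists $\rho \geq 1$ such that, for every Busemann function $b$ on $\hat{N}$ and every unit-speed geodesic $c$,
\begin{equation}\label{almost convex}
    1 + (b \circ c)'(s) \leq \rho^2 \big( 1 + (b \circ c)'(t) \big) \quad \textrm{whenever } s \leq t.
\end{equation}
For $\rho = 1$, this is convexity, which holds when there are no focal points. In general, it says that each interior angle of a triangle with one ideal vertex is at most a fixed multiple of the exterior angle at the other finite vertex. It does not prescribe the sign of any Hessian.

\begin{theorem}\label{convexity theorem}
    Every closed Riemannian manifold with no conjugate points and almost convex Busemann functions satisfies the center theorem.
\end{theorem}

\begin{corollary}\label{maps corollary}
    Suppose the connected component of $g$ in $\NC$ contains a metric that satisfies the center theorem, for instance one with almost convex Busemann functions. Then each of the following holds:

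    \vspace{2pt}

    \noindent \textbf{(a)} $(\hat{N},g)$ is an isometric product $\real^k \times N_0$, on which $Z(\Gamma)$ acts as a lattice of translations of $\real^k$, and $N$ is foliated by totally geodesic flat $k$-tori;

    \vspace{2pt}

    \noindent \textbf{(b)} If $M$ is closed and connected with nonnegative Ricci curvature and $F : M \to N$ satisfies $F_*(\pi_1(M)) \subseteq Z(\Gamma)$, then $[F]$ contains a totally geodesic map, and the totally geodesic maps are exactly the $C^1$ energy minimizers in $[F]$.
\end{corollary}

\noindent The center theorem for an arbitrary metric with no conjugate points is not proved here. What follows from the above is that a counterexample would lie in a component of $\NC$ consisting entirely of counterexamples, none of which satisfies \eqref{almost convex} for any $\rho$.

The classical proofs rest on the flat strip theorem, which Burns \cite{Burns} showed to be false without conjugate points. Nor can one always change to a metric of nonpositive curvature, by the example in \cite{OpenAI}. Croke--Schroeder \cite{CrokeSchroeder} and Ivanov--Kapovitch \cite{IvanovKapovitch} obtained algebraic splittings of centralizers. The closest metric result is that of Dibble \cite{Dibble20}, who derived the splitting from exact convexity or concavity of the Busemann functions of central axes. Croke--Kleiner \cite{CrokeKleiner94} proved that a parallel vector field is preserved by $C^1$ conjugacy of geodesic flows. The preprint \cite{Tchuiaga} announces a splitting theorem for the product of a surface and a circle, but its argument assumes that the circle acts by isometries.

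Theorem \ref{deformation theorem} is proved by averaging the index form over the tangent bundle, an idea that goes back to Hopf \cite{Hopf} and Green \cite{Green}. The gauge is divergence-free, as in the local rigidity theorem of Croke--Dairbekov--Sharafutdinov \cite{CDS}. An elliptic estimate excludes perturbations of high frequency, and a resonance between the circle action and the geodesic flow excludes the rest. For Theorem \ref{convexity theorem}, Busemann functions are used to construct a first integral $P$. On tori, such integrals were studied by Heber \cite{Heber} and by Croke--Kleiner \cite{CrokeKleiner95}, who deduced flatness from Lipschitz regularity. The new steps are a formula for the flux of $P$ and an entropy inequality that forces $P$ to be linear in the velocity. The latter is a reversed form of Herbst's argument from the theory of concentration of measure \cite{Ledoux}. Gaussian weights were used earlier in Hopf-type rigidity by Bialy--Polterovich \cite{BialyPolterovich}.

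\subsection*{Organization of the paper}

Section 2 collects the tools: central vector fields in subsection 2.1, the averaged index form in 2.2, the gauge in 2.3, and the consequences of \eqref{almost convex} in 2.4. In Section 3, subsection 3.1 proves Theorem \ref{deformation theorem}. Subsections 3.2--3.4, which are independent of it, prove Theorem \ref{convexity theorem}. Subsection 3.5 proves the corollary.

\section{Preliminaries}

\subsection{Central vector fields}

For $g \in \NC$, every exponential map of $\hat{N}$ is a diffeomorphism, and every geodesic in $\hat{N}$ is minimal. Write $c_v$ for the geodesic with initial vector $v$ and $\varphi_t$ for the geodesic flow on the full tangent bundle. For a unit vector $v$, the \textbf{Busemann function} of $v$ is $b_v(x) = \lim_{t \to \infty} [d(x,c_v(t)) - t]$. An \textbf{axis} of $\gamma$ is a unit-speed geodesic that $\gamma$ translates forward along itself. The following is well known.

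\begin{lemma}\label{central field}
    Let $g \in \NC$ and $1 \neq \gamma \in Z(\Gamma)$. Then $d(x,\gamma x)$ is a constant $\ell > 0$. The axes of $\gamma$ are the integral curves of a smooth $\Gamma$-invariant unit vector field $V_\gamma$, whose time-$\ell$ map is $\gamma$. Moreover, $V_\gamma = \nabla \beta$ for a smooth function $\beta$ satisfying $\beta \circ \gamma = \beta + \ell$.
\end{lemma}

\begin{proof}
    By \cite[Lemma 2.1]{CrokeSchroeder} (see also \cite[Lemma 2.1]{IvanovKapovitch}), every critical point of $x \mapsto d(x,\gamma x)$ is a minimum, the minimum set is the union of the axes, and each axis is translated by the minimum value. This function is $\Gamma$-invariant, so it has a maximum and is therefore constant. Set $V_\gamma(x) = \ell^{-1}\exp_x^{-1}(\gamma x)$. If $c_v$ is an axis, then $\beta = -b_v$ is $1$-Lipschitz and $\beta \circ \gamma = \beta + \ell$. Hence $\beta$ grows at unit rate along every axis, and $\nabla \beta = V_\gamma$ wherever $\beta$ is differentiable. It follows that $\beta$ is smooth.
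\end{proof}

\noindent In particular, $\nabla V_\gamma$ is symmetric, so $V_\gamma$ is parallel as soon as it is a Killing field.

\begin{lemma}\label{killing}
    If $g \in \NC$ is invariant under a smooth circle action whose orbits represent $1 \neq \gamma \in Z(\Gamma)$, then $g$ splits along $\gamma$.
\end{lemma}

\begin{proof}
    Let $K$ generate the action with period one. It has no zeros, because $\gamma \neq 1$. Since $\nabla_K K = -\frac{1}{2}\nabla |K|^2$, the orbits on which $|K|$ is largest and smallest are geodesics. They lift to axes, so $|K| \equiv \ell$. Every lifted orbit then joins a point $x$ to $\gamma x$ with length $\ell$. Thus $K = \ell V_\gamma$, and $V_\gamma$ is a Killing field.
\end{proof}

\subsection{The averaged index form}

Let $\mu$ be the probability measure on $TN$ given by the normalized volume on $N$ and the standard Gaussian measure on each tangent space. It is a multiple of $e^{-|v|^2/2}$ times the Liouville volume, so $\varphi_t$ preserves it. Integration against $\mu$ is denoted by $\E$, and $\| \cdot \|$ is the $L^2$ norm for $\mu$ or for the normalized volume. The generator of $\varphi_t$ is denoted by $X$.

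A \textbf{test field} is a smooth map $Z : TN \to TN$ preserving each fiber that is the sum of a compactly supported map and one that is polynomial on the fibers. Vector fields on $N$ are examples. Let $\dot{Z}(v)$ be the covariant derivative at $t = 0$ of $Z(\varphi_t v)$ along $c_v$, and set
\[
    I(W,Z) = \E \big[ \langle \dot{W},\dot{Z} \rangle - \langle R(W,v)v,Z \rangle \big].
\]
For a symmetric $2$-tensor $h$, define a test field $\F h$ by
\[
    \langle (\F h)(v), w \rangle = 2(\nabla_v h)(v,w) - (\nabla_w h)(v,v).
\]

\begin{lemma}\label{index inequality}
    Let $g \in \NC$, let $V$ be any vector field on $N$, and let $h$ be a constant multiple of $\Lie_V g$. Then, for every test field $Z$,
    \begin{equation}\label{basic inequality}
        2\,\E \langle \F h, Z \rangle \leq 2\|h\|^2 + I(Z,Z).
    \end{equation}
\end{lemma}

\begin{proof}
    Let $W$ be a test field, and fix $\chi \in C_c^\infty(\real)$ with $\int \chi^2 = 1$. In the absence of conjugate points, the field $\chi(t/T)W(\varphi_t v)$ along $c_v$ has nonnegative index. Integrating over $v$, and using the invariance of $\mu$ and $\int \chi\chi' = 0$, gives
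    \[
        T\, I(W,W) + T^{-1}\|W\|^2 \int (\chi')^2 \geq 0.
    \]
    Letting $T \to \infty$ shows that $I(W,W) \geq 0$.

    After scaling $V$, one may suppose that $h = \frac{1}{2}\Lie_V g$. The formula for the variation of the Levi-Civita connection gives $\ddot{V} + R(V,v)v = (\Lie_V \nabla)(v,v) = (\F h)(v)$. Hence $I(V,Z) = -\E \langle \F h,Z \rangle$. Averaging over the fibers and integrating by parts,
    \[
        I(V,V) = -\E \langle 2\dive h - \nabla \tr h, V \rangle = 2\|h\|^2 - \|\tr h\|^2.
    \]
    The result now follows from $I(V+Z,V+Z) \geq 0$.
\end{proof}

\subsection{The divergence-free gauge}

The next lemma is a standard form of Ebin's slice theorem \cite{Ebin}.

\begin{lemma}\label{gauge}
    Suppose $g_j \to g$ smoothly. For large $j$, there exist smooth diffeomorphisms $f_j$, isotopic to the identity, such that $\dive_g(f_j^*g_j) = 0$ and $f_j^*g_j \to g$ in $C^4$.
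\end{lemma}

\begin{proof}
    Let $\mathcal{K}^\perp$ be the $L^2$-orthogonal complement of the Killing fields of $g$. It contains the divergence of every symmetric $2$-tensor. The map $(w,g') \mapsto \dive_g((\exp w)^*g')$ is $C^1$ near $(0,g)$ as a map from $(C^{5,1/2} \cap \mathcal{K}^\perp) \times C^8$ to $C^{3,1/2} \cap \mathcal{K}^\perp$, and it vanishes at $(0,g)$. Its derivative in $w$ there is the elliptic operator $w \mapsto \dive_g \Lie_w g$, which is an isomorphism between these spaces of vector fields. The implicit function theorem gives solutions $w_j \to 0$, which are smooth by elliptic regularity. Take $f_j = \exp w_j$.
\end{proof}

\subsection{Almost convex Busemann functions}

For any $g \in \NC$, Busemann functions are $C^1$, with unit gradients that are uniformly Lipschitz, and their gradient lines are geodesics \cite{Eschenburg,Knieper}. For $v \in T\hat{N}$ of length $r > 0$, set $u_v = r b_{v/r}$, and let $u_v = 0$ if $v = 0$. Write $\xi_v = -\nabla u_v$ and $\Phi^v_t$ for the flow of $\xi_v$. The orbits of $\Phi^v$ are geodesics of speed $r$, one of which is $c_v$.

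Suppose \eqref{almost convex} holds. For a geodesic $c$ of speed $r'$, set $\kappa(t) = |c'(t) - \xi_v(c(t))|$. If $r,r' > 0$, then $\kappa^2 = (r - r')^2 + 2rr'(1 + \langle c'/r', \nabla b_{v/r} \rangle)$, and otherwise $\kappa$ is constant. Thus
\begin{equation}\label{kappa}
    \kappa(s) \leq \rho\,\kappa(t) \quad \textrm{whenever } s \leq t.
\end{equation}
For $T > 0$, define the \textbf{excess}
\begin{equation}\label{excess}
    e_v(x,y,T) = \frac{d(x,y)^2}{2T} + u_v(y) - u_v(x) + \frac{Tr^2}{2}.
\end{equation}
Expanding the square shows that $e_v(x,y,T)$ is the minimum of $\frac{1}{2}\int_0^T |\sigma' - \xi_v(\sigma)|^2 \,dt$ over Lipschitz curves $\sigma$ from $x$ to $y$, and that the geodesic attains it. In particular, $e_v \geq 0$, with equality when $y = \Phi^v_T(x)$.

\begin{lemma}\label{estimates}
    Suppose \eqref{almost convex} holds. Let $v \in T\hat{N}$, $x,x^* \in \hat{N}$, and $y = \Phi^v_T(x^*)$. Then each of the following holds:

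    \vspace{2pt}

    \noindent \textbf{(a)} $\Phi^v_t$ is $\rho$-Lipschitz for all $t \geq 0$;

    \vspace{2pt}

    \noindent \textbf{(b)} $\displaystyle \frac{d(\Phi^v_T(x),y)^2}{2\rho^2 T} \leq e_v(x,y,T) \leq \frac{\rho^2 d(x,x^*)^2}{2T}$;

    \vspace{2pt}

    \noindent \textbf{(c)} $|T^{-1}\exp_x^{-1}(y) - \xi_v(x)| \leq \rho^2 d(x,x^*)/T$;

    \vspace{2pt}

    \noindent \textbf{(d)} If $|w| = |v|$ and $d(c_v(t),c_w(t))$ is bounded for $t \geq 0$, then $\xi_w = \xi_v$.
\end{lemma}

\begin{proof}
    Write $\xi = \xi_v$ and $\Phi = \Phi^v$.

    \vspace{2pt}

    \noindent \textbf{(a)} Each $\Phi_t$ is bi-Lipschitz, and $\xi \circ \Phi_t = \varphi_t \circ \xi$. So, if $\xi$ is differentiable at a point $z$, then $\Phi_t$ is differentiable at $z$ and $\xi$ is differentiable along the whole orbit of $z$. Along that orbit, $Y(t) = d\Phi_t(z)$ is an invertible Jacobi tensor with $Y' = UY$, where $U = \nabla \xi$ is symmetric. Let $J$ be any Jacobi field along the orbit, and set $\eta = J' - UJ$. Applying \eqref{kappa} to a geodesic variation with field $J$ gives $|\eta(0)| \leq \rho|\eta(t)|$. The Wronskian $Y^*J' - (Y')^*J = Y^*\eta$ is constant, so $\eta(0) = Y(t)^*\eta(t)$. Since $\eta(t)$ is arbitrary, $Y(t)$ has operator norm at most $\rho$. This holds for almost every $z$, which proves (a).

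    \vspace{2pt}

    \noindent \textbf{(b)} Let $\zeta : [0,T] \to \hat{N}$ be the geodesic from $x$ to $x^*$. By (a), the curve $\sigma(t) = \Phi_t(\zeta(t))$ from $x$ to $y$ satisfies $|\sigma' - \xi(\sigma)| \leq \rho\, d(x,x^*)/T$. This gives the upper bound. Next, let $c : [0,T] \to \hat{N}$ be the geodesic from $x$ to $y$. The curve $t \mapsto \Phi_{T-t}(c(t))$ joins $\Phi_T(x)$ to $y$ with speed at most $\rho\kappa(t)$. The lower bound follows from the Cauchy--Schwarz inequality and $e_v(x,y,T) = \frac{1}{2}\int_0^T \kappa^2$.

    \vspace{2pt}

    \noindent \textbf{(c)} The left-hand side is $\kappa(0)$, and $T\kappa(0)^2 \leq 2\rho^2 e_v(x,y,T)$ by \eqref{kappa}. Apply (b).

    \vspace{2pt}

    \noindent \textbf{(d)} Since $u_v$ is Lipschitz and $u_v(c_v(T)) = -r^2T$, the excess $e_v(c_w(0),c_w(T),T)$ is bounded in $T$. So $\int_0^\infty \kappa^2 < \infty$ along $c_w$, and \eqref{kappa} forces $\kappa \equiv 0$. Thus $c_w$ is an orbit of $\xi_v$. By (a), every orbit of $\xi_v$ stays a bounded distance from $c_w$ in forward time. The same argument shows that each is an orbit of $\xi_w$.
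\end{proof}

\begin{remark}
    Condition \eqref{kappa} passes to Riemannian products, since $\kappa^2$ is additive. It also holds for Anosov geodesic flows. There, $\log \kappa$ has bounded derivative and, by uniform hyperbolicity, $\kappa$ increases over a fixed length of time whenever it is small. So \eqref{almost convex} allows focal points, as the products of tori with the Anosov examples of Gulliver \cite{Gulliver} show. This remark is not used below.
\end{remark}

\section{Proof of the main theorems}

\subsection{Deformations}

The first lemma is the resonance argument. In it, derivatives of $h$ are taken in the sense of distributions.

\begin{lemma}\label{resonance}
    Let $V$ be a parallel unit vector field on $(N,g)$ whose flow $\theta_s$ has period $\ell$. Let $h$ be an $L^2$ symmetric $2$-tensor with $\dive h = 0$ and $\int_0^\ell \theta_s^*h \,ds = 0$. If $2\,\E \langle \F h,Z \rangle \leq 2 + I(Z,Z)$ for all compactly supported test fields $Z$, then $h = 0$.
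\end{lemma}

\begin{proof}
    Take $Z = aV$ for $a \in C_c^\infty(TN)$. As $V$ is parallel, $I(Z,Z) = \|Xa\|^2$ and
    \[
        \langle \F h, V \rangle = 2X[h(v,V)] - (\Lie_V h)(v,v).
    \]
    Scaling $a$ gives $|\E[a \langle \F h,V \rangle]| \leq \sqrt{2}\,\|Xa\|$. Since $h(v,V)$ is in $L^2(\mu)$, it follows that $|\E[a\,(\Lie_V h)(v,v)]| \leq C\|Xa\|$. By the Riesz representation theorem, there exists $u \in L^2(\mu)$ with $Xu = (\Lie_V h)(v,v)$.

    The maps $d\theta_s$ preserve $\mu$ and commute with $\varphi_t$. For $0 \neq \omega \in \frac{2\pi}{\ell}\integer$, let $h_\omega$ and $u_\omega$ be the Fourier components of $h$ and $u$ on which $\theta_s$ acts by $e^{i\omega s}$. Then
    \begin{equation}\label{transport}
        Xu_\omega = i\omega\, h_\omega(v,v).
    \end{equation}
    Both sides are in $L^2(\mu)$. The space $C_c^\infty(TN)$ is dense and flow-invariant, hence a core for the skew-adjoint generator of $\varphi_t$. So $u_\omega$ lies in the domain of that generator.

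    Write $v = v' + \tau V$ with $v'$ in the bundle $V^\perp$. Then $\mu$ is the product of a measure on $V^\perp$ and the Gaussian measure in $\tau$. The geodesic flow preserves $V^\perp$ and its measure, and $\varphi_t(v' + \tau V) = d\theta_{\tau t}(\varphi_t v') + \tau V$. Let $i\Lambda$ be the generator of $\varphi_t$ on the $\omega$-component of $L^2(V^\perp)$. On the $\omega$-component of $L^2(\mu)$, one then has $X = i(\Lambda + \omega\tau)$. By the spectral theorem, $\Lambda$ may be realized as multiplication by a real function $\lambda(y)$ on a measure space. Equation \eqref{transport} becomes
    \[
        (\lambda(y) + \omega\tau)\,u_\omega(y,\tau) = \omega \big( a_0(y) + \tau a_1(y) + \tau^2 a_2(y) \big),
    \]
    where $a_0$, $a_1$, and $a_2$ correspond to $h_\omega(v',v')$, $2h_\omega(v',V)$, and $h_\omega(V,V)$.

    For almost every $y$, the function $u_\omega(y,\cdot)$ is square-integrable near $\tau = -\lambda(y)/\omega$. The polynomial on the right must therefore vanish at that point. Consequently, $u_\omega = u_0 + \tau u_1$ with $u_0,u_1 \in L^2(V^\perp)$. Comparing coefficients gives
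    \[
        u_1 = a_2 \quad \textrm{and} \quad u_0 = a_1 - \omega^{-1}\Lambda a_2.
    \]
    Now $a_2$ is a function on $N$, and both $a_1$ and $\Lambda a_2 = -i\,da_2(v')$ are linear in $v'$. Hence $u_\omega(v) = \langle w,v \rangle$ for a complex $L^2$ vector field $w$, and \eqref{transport} says that $\Lie_w g = 2i\omega h_\omega$. As $\dive h_\omega = 0$, the field $w$ solves the elliptic equation $\dive \Lie_w g = 0$ and is smooth. Integrating that equation against $\bar{w}$ gives $\Lie_w g = 0$. Thus $h_\omega = 0$ for all $\omega \neq 0$. The remaining component vanishes by assumption.
\end{proof}

The second lemma deals with high frequencies. What matters is that its constant exceeds the constant $2$ in \eqref{basic inequality}. For a symmetric $2$-tensor $h$, define a test field, quadratic on each fiber, by
\[
    Z_h = \tfrac{1}{2}\,\F (1 + \nabla^*\nabla)^{-1}h.
\]

\begin{lemma}\label{high frequency}
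    On any closed Riemannian manifold, there exists $C$ such that every smooth symmetric $2$-tensor $h$ with $\dive h = 0$ satisfies
    \[
        2\,\E \langle \F h,Z_h \rangle - \E|\dot{Z}_h|^2 \geq \tfrac{9}{4}\|h\|^2 - C\|h\|_{H^{-1/2}}^2.
    \]
\end{lemma}

\begin{proof}
    The left-hand side is the quadratic form of a self-adjoint pseudodifferential operator $A$ of order zero. At a unit covector $\xi$, the symbol of $\F$ takes a symmetric matrix $H$ to $if$, where
    \[
        f(v) = 2v_1 Hv - H(v,v)\xi \quad \textrm{and} \quad v_1 = \langle \xi,v \rangle.
    \]
    The principal symbol of $A$ is therefore the form that assigns to $H$ the Gaussian average of $|f|^2 - \frac{1}{4}v_1^2|f|^2$.

    Suppose $H\xi = 0$. Then $|f|^2 = 4v_1^2|Hv|^2 + H(v,v)^2$, and $v_1$ is independent of $Hv$ and $H(v,v)$. The averages of $v_1^2$, $v_1^4$, $|Hv|^2$, and $H(v,v)^2$ are $1$, $3$, $|H|^2$, and $2|H|^2 + (\tr H)^2$, respectively. So the symbol equals
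    \[
        \big( 6|H|^2 + (\tr H)^2 \big) - \tfrac{1}{4}\big( 14|H|^2 + (\tr H)^2 \big) \geq \tfrac{5}{2}|H|^2.
    \]
    By compactness, there exists $L$ such that the symbol plus $L|H\xi|^2$ is at least $\frac{12}{5}|H|^2$ for all $H$ and $\xi$. The result is G{\aa}rding's inequality for $A + L \dive^*(1 + \nabla^*\nabla)^{-1}\dive$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{deformation theorem}]
    Suppose $g_j \to g$ in $\NC$ and each $g_j$ splits along $\gamma$. A subsequence of the parallel unit fields of the $g_j$ converges in $C^1$ to a parallel unit field of $g$ whose integral curves are translated by $\gamma$. This field is $V_\gamma$, so the set in question is closed.

    To prove that it is open, suppose that $g$ splits along $\gamma$, that $g_j \to g$ in $\NC$, and that no $g_j$ splits along $\gamma$. By Lemma \ref{gauge}, one may assume that $\dive_g g_j = 0$, with convergence now in $C^4$. Objects carrying no subscript will refer to $g$. Let $V = V_\gamma$, and let $\theta_s$ be its flow, which has period $\ell$ on $N$. By Lemma \ref{killing}, $\Lie_V g_j \neq 0$. Set
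    \[
        h_j = \Lie_V g_j / \|\Lie_V g_j\|.
    \]
    Since $V$ is a Killing field of $g$, one has $\dive h_j = 0$. Since $\theta_s$ is periodic, $\int_0^\ell \theta_s^*h_j \,ds = 0$. Lemma \ref{index inequality}, applied to $g_j$, gives
    \begin{equation}\label{inequality j}
        2\,\E_j \langle \F_j h_j, Z \rangle_j \leq 2\|h_j\|_j^2 + I_j(Z,Z)
    \end{equation}
    for every test field $Z$, and $\|h_j\|_j \to 1$.

    Pass to a subsequence so that $h_j \to h$ weakly in $L^2$. Fix a compactly supported $Z$. After an integration by parts, the left-hand side of \eqref{inequality j} is the $L^2$ pairing of $h_j$ with a smooth tensor, and these tensors converge uniformly to the one defined by $g$. Also, $I_j(Z,Z) \to I(Z,Z)$. Hence $h$ satisfies the hypotheses of Lemma \ref{resonance}, and $h = 0$. By Rellich's theorem, $h_j \to 0$ in $H^{-1/2}$.

    Now take $Z = Z_{h_j}$, defined using $g$. Write $Z_{h_j}(v) = B_j(v,v)$ for a tensor $B_j$ on $N$. Then $B_j$ is bounded in $H^1$ and tends to zero in $L^2$, so the curvature term of $I_j(Z,Z)$ tends to zero. After averaging over the fibers and integrating by parts, $\E_j \langle \F_j h_j,Z \rangle_j$ and $\E_j|\dot{Z}|_j^2$ are integrals of contractions of $h_j \otimes \nabla^{g_j} B_j$ and $\nabla^{g_j} B_j \otimes \nabla^{g_j} B_j$. Replacing $g_j$ by $g$ therefore changes them by $o(1)$. Thus \eqref{inequality j} yields
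    \[
        2\,\E \langle \F h_j,Z_{h_j} \rangle - \E|\dot{Z}_{h_j}|^2 \leq 2 + o(1).
    \]
    By Lemma \ref{high frequency}, the left-hand side is at least $\frac{9}{4} - o(1)$. This is a contradiction.
\end{proof}

\subsection{The central momentum}

In this and the next two subsections, $g \in \NC$ satisfies \eqref{almost convex}, $1 \neq \gamma \in Z(\Gamma)$, and $V = V_\gamma$, $\ell$, and $\beta$ are as in Lemma \ref{central field}.

For any $v \in T\hat{N}$, the geodesics $c_v$ and $\gamma c_v$ remain a distance $\ell$ apart. By Lemma \ref{estimates}(d), $\gamma_*\xi_v = \xi_{d\gamma(v)} = \xi_v$. So $u_v \circ \gamma - u_v$ is constant, and one may define the \textbf{central momentum} $P(v)$ by
\begin{equation}\label{momentum}
    u_v \circ \gamma = u_v - \ell P(v).
\end{equation}
Because $\gamma$ is central, $P$ descends to $TN$. Because $u_v$ is $|v|$-Lipschitz, $|P(v)| \leq |v|$. By Lemma \ref{estimates}(a) and (d),
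\begin{equation}\label{leafwise}
    P(\xi_v(x)) = P(v) \quad \textrm{for all } x \in \hat{N}.
\end{equation}
In particular, $P$ is invariant under the geodesic flow. The goal is to prove that $P(v) = \langle V,v \rangle$.

\begin{lemma}\label{lipschitz}
    The function $P$ is $\rho^2$-Lipschitz on each tangent space and locally Lipschitz on $TN$.
\end{lemma}

\begin{proof}
    Let $v,w \in T_x\hat{N}$ with $\delta = |v - w| > 0$. Set $T = \ell/\delta$ and $z = c_w(-T)$. Then $e_w(z,x,T) = 0$, so \eqref{excess} and \eqref{momentum} give
    \[
        \ell \big( P(w) - P(v) \big) = e_w(\gamma z,x,T) - e_v(\gamma z,x,T) + e_v(z,x,T).
    \]
    By Lemma \ref{estimates}(b), $e_w(\gamma z,x,T) \leq \rho^2\ell^2/(2T)$. The excess $e_v(\gamma z,x,T)$ is nonnegative. By \eqref{kappa} applied along $c_w$, $e_v(z,x,T) \leq \rho^2\delta^2T/2$. Hence $P(w) - P(v) \leq \rho^2\delta$, and the first claim follows by symmetry. The second follows from the first, \eqref{leafwise}, and the uniform Lipschitz bound on Busemann gradients.
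\end{proof}

\subsection{The flux of the central momentum}

Let $G$ be the gradient of $P$ along the fibers of $TN$. It is defined almost everywhere, and $|G| \leq \rho^2$. If $P$ generated a smooth Hamiltonian circle action with orbits of period $\ell$ in the class $\gamma$, then $\langle G,V \rangle$ would have mean $1$ on each orbit. The next lemma proves the part of this that is needed.

\begin{lemma}\label{flux}
    For every bounded Borel function $\chi$ on $\real$, $\E[\chi(P)\langle G,V \rangle] = \E[\chi(P)]$.
\end{lemma}

\begin{proof}
    Identify $TN$ with $T^*N$. The set $D$ where $P$ is differentiable is flow-invariant and has full measure. Let $Y$ be the Hamiltonian vector field of $P$ on $D$, extended by zero. It projects to $G$ and has polynomial growth. Since $P$ is a first integral, $Y$ is invariant under $\varphi_t$ and annihilates $|v|^2$. Hamiltonian fields are divergence-free for the Liouville volume, so $\dive(Y\mu) = 0$ in the sense of distributions.

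    Fix a positive integer $k$. The superposition principle \cite[Theorem 8.2.1]{AGS} states that a solution of the continuity equation for a square-integrable Borel vector field on Euclidean space is the family of marginals of a probability measure on integral curves. Apply it to the stationary solution $\mu$, after embedding $N$ in some $\real^d$ and $TN$ in $\real^{2d}$. This gives a random absolutely continuous curve $v_s$ in $TN$, $0 \leq s \leq k\ell$, such that each $v_s$ has law $\mu$. Almost surely, $v_s \in D$ and $\frac{d}{ds}v_s = Y(v_s)$ for almost every $s$.

    Fix such a curve, lift it to $T\hat{N}$, and let $x_s$ be the base point of $v_s$. For each $t$, $s \mapsto \varphi_t v_s$ is also an integral curve of $Y$, so
    \begin{equation}\label{variation}
        \tfrac{d}{ds}\, c_{v_s}(t) = G(\varphi_t v_s) \quad \textrm{for almost every } s.
    \end{equation}
    The geodesics $c_{v_s}$ therefore remain a bounded distance apart, and they all have the same speed. By Lemma \ref{estimates}(d), they are orbits of a single field $\xi = \xi_{v_0}$, with flow $\Phi$. In particular, $P(v_s)$ is a constant $p$. Set $y_j = \gamma^{-j}x_{j\ell}$ for $0 \leq j \leq k$. The claim is that
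    \begin{equation}\label{closing}
        \limsup_{T \to \infty} d(\Phi_T(y_0),\Phi_T(y_k))^2 \leq Ck.
    \end{equation}
    Here and below, $C$ denotes constants depending only on $\rho$ and $\ell$.

    For $T > 0$, let $y = \Phi_T(y_k)$, and define
    \[
        w(x) = e_{v_0}(x,y,T), \qquad \eta(x) = T^{-1}\exp_x^{-1}(y), \qquad q(x) = P(\eta(x)) - p.
    \]
    Then $w(y_k) = 0$ and $\nabla w = \xi - \eta$. For any $x$, one has $y = \Phi^{\eta(x)}_T(x)$. So Lemma \ref{estimates}(c), applied to the vector $\eta(x)$, together with \eqref{leafwise} and Lemma \ref{lipschitz}, gives
    \begin{equation}\label{first}
        |q(x) - q(x')| \leq C\,d(x,x')/T.
    \end{equation}
    By \eqref{excess} and \eqref{momentum}, $w(\gamma x) - w(x) + \ell q(x) = e_{\eta(x)}(\gamma x,y,T)$. Lemma \ref{estimates}(b) then gives
    \begin{equation}\label{second}
        |w(\gamma x) - w(x) + \ell q(x)| \leq C/T.
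    \end{equation}

    Next, fix $j < k$, and let $z_s = \gamma^{-j}x_s$ for $j\ell \leq s \leq (j+1)\ell$. This curve joins $y_j$ to $\gamma y_{j+1}$ and stays within $(1 + \rho^2)\ell$ of $y_{j+1}$. Since $\xi$ is $\gamma$-invariant, $P$ is differentiable at $\xi(z_s)$ and $z_s' = G(\xi(z_s))$ for almost every $s$. By Lemma \ref{estimates}(c), $|\eta(z_s) - \xi(z_s)| \leq Ck/T$. Hence, for almost every $s$, as $T \to \infty$,
    \[
        q(z_s) = \langle G(\xi(z_s)), \eta(z_s) - \xi(z_s) \rangle + o(1/T) = -\tfrac{d}{ds}\,w(z_s) + o(1/T).
    \]
    By Lemma \ref{lipschitz}, the error is at most $Ck/T$. Dominated convergence yields
    \begin{equation}\label{third}
        w(\gamma y_{j+1}) - w(y_j) = -\int_{j\ell}^{(j+1)\ell} q(z_s)\,ds + o(1/T).
    \end{equation}
    Combining \eqref{third} with \eqref{first}, and with \eqref{second} at $x = y_{j+1}$, gives
    \[
        |w(y_{j+1}) - w(y_j)| \leq C/T + o(1/T).
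    \]
    Summing over $j$ shows that $\limsup_{T \to \infty} Tw(y_0) \leq Ck$. The lower bound in Lemma \ref{estimates}(b) now proves \eqref{closing}.

    Since $\Phi_T$ commutes with $\gamma$ and $\beta \circ \gamma = \beta + \ell$, equation \eqref{variation} gives
    \[
        \Delta_T := \beta(\Phi_T(y_k)) - \beta(\Phi_T(y_0)) = \int_0^{k\ell} \big( \langle G,V \rangle(\varphi_T v_s) - 1 \big) \,ds.
    \]
    Thus $|\Delta_T| \leq Ck$, while $\limsup_{T \to \infty} |\Delta_T| \leq C\sqrt{k}$ almost surely by \eqref{closing}. Each $\varphi_T v_s$ has law $\mu$, and $P(\varphi_T v_s) = p$. So, for every $T$, the expectation of $\chi(p)\Delta_T$ equals $k\ell\,\E[\chi(P)(\langle G,V \rangle - 1)]$. By Fatou's lemma,
    \[
        \big| \E[\chi(P)(\langle G,V \rangle - 1)] \big| \leq Ck^{-1/2}\sup|\chi|.
    \]
    Let $k \to \infty$.
\end{proof}

\subsection{An entropy inequality}

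It remains to compare the exponential moments of $P$ with those of $A(v) = \langle V,v \rangle$, which is a standard Gaussian variable under $\mu$.

\begin{proof}[Proof of Theorem \ref{convexity theorem}]
    For $\lambda \in \real$, let $\psi(\lambda) = \log \E[e^{\lambda P}]$. As $|P| \leq |v|$, the function $\psi$ is smooth, and integration in polar coordinates gives
    \begin{equation}\label{tail}
        \psi(\lambda) \leq \log \E[e^{|\lambda||v|}] \leq \tfrac{1}{2}\lambda^2 + O(\log|\lambda|) \quad \textrm{as } |\lambda| \to \infty.
    \end{equation}
    By dominated convergence, Lemma \ref{flux} holds for $\chi(P) = e^{\lambda P}$. Gaussian integration by parts along the fibers, in the direction $V$, then shows that
    \begin{equation}\label{mean}
        \E[Ae^{\lambda P}] = \lambda\,\E[\langle G,V \rangle e^{\lambda P}] = \lambda e^{\psi(\lambda)}.
    \end{equation}

    Consider the probability densities $f_\lambda = e^{\lambda P - \psi(\lambda)}$ and $n_\lambda = e^{\lambda A - \lambda^2/2}$ with respect to $\mu$. Since $\psi(0) = 0$, the function $m(\lambda) = \psi(\lambda)/\lambda - \lambda/2$ extends smoothly to $\real$. By \eqref{mean}, the relative entropy of these densities is
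    \[
        \E \Big[ f_\lambda \log \frac{f_\lambda}{n_\lambda} \Big] = \lambda\psi'(\lambda) - \psi(\lambda) - \frac{\lambda^2}{2} = \lambda^2 m'(\lambda).
    \]
    Relative entropy is nonnegative, so $m$ is nondecreasing. On the other hand, \eqref{tail} gives
    \[
        \limsup_{\lambda \to \infty} m(\lambda) \leq 0 \leq \liminf_{\lambda \to -\infty} m(\lambda).
    \]
    Therefore $m \equiv 0$, and the relative entropy vanishes. For $\lambda = 1$, this says that $\psi(1) = \frac{1}{2}$ and $f_1 = n_1$, so $P = A$. Thus $\langle V,v \rangle$ is constant along geodesics, which means that $V$ is a Killing field. As $\nabla V$ is symmetric, $V$ is parallel.
\end{proof}

\subsection{Flat tori and totally geodesic maps}

The remaining statements follow from de Rham's theorem and Bochner's technique.

\begin{proof}[Proof of Corollary \ref{maps corollary}]
    By Theorems \ref{deformation theorem} and \ref{convexity theorem}, $g$ splits along every nontrivial $\gamma \in Z(\Gamma)$.

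    \vspace{2pt}

    \noindent \textbf{(a)} The fields $V_\gamma$ span a space of $\Gamma$-invariant parallel fields, of some dimension $k$. By de Rham's theorem, $\hat{N} = \real^k \times N_0$, with these fields tangent to the first factor. By Lemma \ref{central field}, each $\gamma \in Z(\Gamma)$ acts as a translation of $\real^k$. These translations form a discrete subgroup that spans $\real^k$, hence a lattice. The torus $\real^k/Z(\Gamma)$ acts locally freely on $N$, and its orbits are the required flat tori.

    \vspace{2pt}

    \noindent \textbf{(b)} Regard $F_*$ as a homomorphism from $\pi_1(M)$ to $\real^k$. By the Hodge theorem, it is given by the periods of an $\real^k$-valued harmonic $1$-form on $M$, which is parallel by Bochner's theorem. A primitive of this form is an equivariant, totally geodesic map $\hat{M} \to \real^k \times \{ x_0 \} \subseteq \hat{N}$, for any $x_0 \in N_0$. It descends to a totally geodesic map $M \to N$, which is homotopic to $F$ because $N$ is aspherical. By \cite[Theorem 1.1]{Dibble18}, there is a lower bound for the energy of the $C^1$ maps in $[F]$ that a map attains if and only if it is totally geodesic. This bound is therefore the minimum, and the result follows.
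\end{proof}

\end{document}
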